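\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Hankel operators and trace class perturbations]{Peller's theorem and a Weyl law for arbitrary trace class perturbations}
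\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_0$ and $U$ be unitary operators with trace class difference, and let $S(\lambda)$ be their scattering matrix. We show that the singular values of $f(\zeta U)-f(\zeta U_0)$, on average over $\abs{\zeta}=1$, behave like those of the Hankel operator with symbol $f$ tensored with $S(\lambda)-I$. Nothing is assumed about the spectral measures. In particular, for $1\le p<\infty$, Peller's condition $f\in B^{1/p}_{pp}$ puts this difference in $\Sch_p$ for almost every $\zeta$. For $p>1$, an integrated converse holds if and only if the scattering is nontrivial. We prove a Weyl law with the coefficient $\int\Tr\abs{S(\lambda)-I}^p$. For functions with a logarithmic singularity, we prove the asymptotics $s_n\sim c\norm{S(\lambda)-I}_{1/\alpha}n^{-\alpha}$ at almost every individual $\lambda$. Perturbations in smaller Schatten classes give all $p>0$. We also deduce results for self-adjoint operators.
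\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}

Let $m$ be the normalized Lebesgue measure on the unit circle $\bbT$. Let $P_+$ be the orthogonal projection of $L^2(\bbT)$ onto the Hardy class, and let $P_-=I-P_+$. For $f\in L^2(\bbT)$ put
$$
K_f=P_+f-fP_+=P_+fP_--P_-fP_+ .
$$
In the basis $z^j$, $j\in\bbZ$, this operator has the matrix
$$
(K_f)_{jk}=\hat f(j-k)(1_{j\ge0}-1_{k\ge0}).
$$
So $K_f$ has the same singular values $s_n$ as $\Gamma(h_+)\oplus\Gamma(h_-)$, where
$$
\Gamma(h)=\{h(j+k)\}_{j,k\ge0},\qquad h_\pm(j)=\hat f(\pm(j+1)).
$$

These singular values are well understood. By Peller's theorem \cite[Chapter 6]{Peller}, $K_f$ is in the Schatten class $\Sch_p$ if and only if $f$ is in the Besov class $B^{1/p}_{pp}$. Pushnitski and Yafaev \cite{PY1} proved that $s_n(\Gamma(h))=O(n^{-\alpha})$ when sufficiently many iterated differences of $h$ satisfy
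\begin{equation}\label{diff}
h^{(k)}(j)=O(j^{-1-k}(\log j)^{-\alpha}),\quad j\to\infty.
\end{equation}
They then showed \cite{PY2}, \cite[Theorem 3.1]{PY3} that if $h(j)-bj^{-1}(\log j)^{-\alpha}$ satisfies \eqref{diff} with $o$ in place of $O$ for all $k\ge0$, then
\begin{equation}\label{PY}
n^\alpha s_n(\Gamma(h))\to\abs{b}v(\alpha),\qquad
v(\alpha)=2^{-\alpha}\pi^{1-2\alpha}B(\tfrac1{2\alpha},\tfrac12)^\alpha .
\end{equation}

Now let $U_0,U$ be unitary operators in a separable Hilbert space $\cH$, with spectral measures $E_0,E$, and suppose that $U-U_0\in\Sch_1$. By the Birman--Krein theorem \cite{BK}, \cite[Chapter 6]{Ya}, the strong limits $W_\pm=\lim_{n\to\pm\infty}U^{-n}U_0^n$ exist on the absolutely continuous (a.c.) subspace of $U_0$. They map it isometrically onto the a.c.\ subspace of $U$, and we extend them by zero. In a spectral representation of $U_0$, the operator $W_+^*W_-$ acts as multiplication by the unitary \emph{scattering matrix} $S(\lambda)$. Off the a.c.\ spectrum we put $S(\lambda)-I=0$.

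For a Borel function $f$, we study the differences
$$
D_\zeta(f)=f(\zeta U)-f(\zeta U_0),\quad\zeta\in\bbT.
$$
If $f$ is unbounded, this formula means that $f(\zeta U)$ and $f(\zeta U_0)$ have the same domain and differ on it by the bounded operator $D_\zeta(f)$.

\subsection{A conjecture}

Our starting point is the following guess: \emph{for typical $\zeta$, the small singular values of $D_\zeta(f)$ are distributed like those of $K_f\otimes(S(\lambda)-I)$.} Two observations support it.

(i) Let $U_0$ be multiplication by $z$ in $L^2(\bbT)$. Let $U=GU_0G^*$, where $G=\omega P_++P_-$ and $\abs{\omega}=1$. Then $\rank(U-U_0)\le1$, $S(\lambda)=\omega$, and
$$
f(U)-f(U_0)=(\omega-1)P_+fP_-+(\bar\omega-1)P_-fP_+ .
$$
Here the guess is exact. Thus the theory of Hankel operators is the theory of $D_\zeta(f)$ for one particular pair.

(ii) For any pair and any trigonometric polynomial $f$, Parseval's identity gives
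$$
\int\norm{D_\zeta(f)}_2^2\,dm(\zeta)=\sum_j\abs{\hat f(j)}^2\norm{U^j-U_0^j}_2^2
\le2\norm{U-U_0}_1\norm{K_f}_2^2 .
$$

We prove the conjecture for every pair with trace class difference. Peller's theorem, the estimate of \cite{PY1} and the asymptotics \eqref{PY} thereby become statements of general perturbation theory.

The proofs use the theorem of Adamyan, Arov and Krein (AAK) to reduce matters to rational $f$. For such $f$, averaging over $\zeta$ gives a trace class estimate. Nehari's theorem and the Riesz projection \emph{in the variable $\zeta$} then give all the larger exponents. The asymptotics follow because $K_f$ commutes with multiplication by $z$ up to an operator of rank at most two.

\subsection{Discussion}

Earlier work is of two kinds. The first concerns all pairs, and requires uniform smoothness of $f$. Peller \cite{Pe85} proved that $f\in B^1_{\infty,1}$ implies $f(U)-f(U_0)\in\Sch_1$. Aleksandrov and Peller \cite{AP} proved that, for $1<p<\infty$, the difference is in $\Sch_{p,\infty}$ if $f$ is H\"older continuous of order $1/p$, and in $\Sch_p$ if $f\in B^{1/p}_{\infty,1}$. Logarithmic singularities are outside these classes.

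The second kind allows rough $f$ but restricts the pair. Frank and Pushnitski \cite{FP} proved $\Sch_p$ estimates for $f\in B^{1/p}_{pp}$ under Schatten class versions of Kato smoothness. These conditions bound the relevant spectral densities and make the factors of the perturbation vanish on the singular subspaces. The product structure in the conjecture was found by Pushnitski \cite{Pu}. Under assumptions of smooth scattering theory, he described the limiting spectrum of $\varphi((H-\lambda)/\delta)-\varphi((H_0-\lambda)/\delta)$, $\delta\to0$, in terms of $S(\lambda)$ and the Hankel operator with symbol $\varphi$. For functions with jumps the difference is in general not compact; see \cite{PY5}. To our knowledge, neither estimates in Peller's classes for arbitrary pairs, nor singular value asymptotics of a fixed compact difference in terms of $S(\lambda)$, have been obtained before.

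We borrow from \cite{FP} the idea of factorizing the Birman--Solomyak double operator integral through a Hankel operator. Lemma~\ref{stat} is a form of the standard stationary formula for the scattering matrix. The moment computation in Section~4 is modelled on the usual proof of Szeg\H{o}'s first limit theorem.

Exceptional values of $\zeta$ do occur. Take $U_0=I$ and $U=\operatorname{diag}(e^{i2^{-n}})$. Let $f$ be smooth off $1$, with $f(1)=0$ and $f(e^{i\theta})=1/\log\log(1/\abs{\theta})$ for small $\theta\ne0$. Then $f\in B^{1/p}_{pp}$ for all $p>1$, whereas $s_n(D_1(f))$ is of order $1/\log n$. Our results have two further limitations. The converse theorem is proved only for $p>1$, and we have not minimized the number of differences in Theorem~\ref{t4}.

\subsection{Schatten classes}

For a compact operator $A$ put
$$
\norm{A}_p^p=\sum_ns_n(A)^p,\quad\norm{A}_{p,\infty}=\sup_nn^{1/p}s_n(A),\quad n(t;A)=\#\{n:s_n(A)>t\}.
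$$
The class $\Sch_{p,\infty}$ consists of the operators with $\norm{A}_{p,\infty}<\infty$. We use H\"older's inequality for Schatten classes and the inequality $\norm{A+B}_q^q\le\norm{A}_q^q+\norm{B}_q^q$ for $0<q\le1$; see \cite[Chapter 11]{BS}.

For a measurable family $A_\zeta$ of compact operators put
$$
\tn{A}_p^p=\int\norm{A_\zeta}_p^p\,dm(\zeta),\qquad\cN(t;A)=\int n(t;A_\zeta)\,dm(\zeta).
$$
A single operator is regarded as a constant family. The inequalities of Ky Fan and Chebyshev give
\begin{equation}\label{KF}
\cN(t+t';A+B)\le\cN(t;A)+\cN(t';B),\qquad\cN(t;A)\le t^{-p}\tn{A}_p^p .
\end{equation}
We call two families $A$ and $B$ \emph{$p$-equivalent} if, for every $\theta>1$,
$$
\cN(\theta\eps;A)\le\cN(\eps;B)+o(\eps^{-p}),\quad\eps\to0,
$$
and the same holds with $A$ and $B$ interchanged.

\subsection{Plan of the paper}

Section~2 contains the statements. The estimates are proved in Section~3, the Weyl law and the converse theorem in Section~4, and the result on logarithmic singularities in Section~5. Section~6 treats self-adjoint operators, for which we use boldface letters. The letter $C$ stands for positive constants whose values are unimportant.

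\section{Main results}

\subsection{Discrete representation}

Throughout, we assume that
$$
0<q\le1,\qquad\varkappa:=\norm{U-U_0}_q^q<\infty .
$$
The main case is $q=1$. We begin with the estimates.

\begin{theorem}\label{t1}
Let $f\in L^2(\bbT)$ be a Borel function such that $K_f\in\Sch_{p,\infty}$ for some $p<\infty$. Then $D_\zeta(f)$ exists and is compact for a.e.\ $\zeta$. Moreover,
\begin{align}
\int\norm{D_\zeta(f)}_p^p\,dm(\zeta)&\le C(p,q)\,\varkappa\,\norm{K_f}_p^p,&&q\le p<\infty,\label{strong}\\
\sup_{\eps>0}\eps^p\int n(\eps;D_\zeta(f))\,dm(\zeta)&\le C(p,q)\,\varkappa\,\norm{K_f}_{p,\infty}^p,&&q<p<\infty.\label{weak}
\end{align}
One can take $C(q,q)=1$. In particular, if $f\in B^{1/p}_{pp}$ and $p\ge q$, then $D_\zeta(f)\in\Sch_p$ for a.e.\ $\zeta$.
\end{theorem}

The next theorem finds the leading term in \eqref{weak} for every admissible $f$.

\begin{theorem}\label{t2}
Let $q<p<\infty$ and $K_f\in\Sch_{p,\infty}$. Then the families $\zeta\mapsto D_\zeta(f)$ and $\lambda\mapsto K_f\otimes(S(\lambda)-I)$ are $p$-equivalent. In particular, if $n^{1/p}s_n(K_f)\to c$, then
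\begin{equation}\label{weyl}
\lim_{\eps\to0}\eps^p\int n(\eps;D_\zeta(f))\,dm(\zeta)=c^p\int\norm{S(\lambda)-I}_p^p\,dm(\lambda).
\end{equation}
\end{theorem}

We can also say exactly for which pairs Peller's condition is necessary.

\begin{theorem}\label{t3}
Let $U-U_0\in\Sch_1$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $S(\lambda)\ne I$ on a set of positive measure.
\item[(b)] Every $f\in L^2(\bbT)$ for which $D_\zeta(f)$ exists a.e.\ and $\int\norm{D_\zeta(f)}_p^p\,dm(\zeta)<\infty$ belongs to $B^{1/p}_{pp}$.
\end{enumerate}
\end{theorem}

For the symbols considered in \cite{PY1}, no averaging is needed. Such symbols are continuous off $z=1$, and we always use this representative. The function $f(\bar\lambda z)$ then has its singularity at $z=\lambda$.

\begin{theorem}\label{t4}
There is a set $\Omega\subset\bbT$ of full measure, independent of $f$ and $\alpha$, with the following property. Let $0<\alpha<1/q$ and $p=1/\alpha$, and let both sequences $h_\pm$ satisfy \eqref{diff} for $k=0,\dots,[\alpha]+4$. Then, for every $\lambda\in\Omega$, the operator $D_{\bar\lambda}(f)$ exists, belongs to $\Sch_{p,\infty}$, and is $p$-equivalent to the operator $K_f\otimes(S(\lambda)-I)$. In particular, if $n^\alpha s_n(K_f)\to c$, then
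$$
\lim_{n\to\infty}n^\alpha s_n(D_{\bar\lambda}(f))=c\,\norm{S(\lambda)-I}_{1/\alpha}.
$$
\end{theorem}

For example, if $h_+(j)=j^{-1}(\log j)^{-\alpha}$ for $j\ge2$ and $h_-=0$, then $c=v(\alpha)$. As $\alpha$ runs over $(0,1)$, these limits determine all the singular values of $S(\lambda)-I$.

\subsection{Continuous representation}

Let $\bH_0$ and $\bH$ be self-adjoint operators, possibly unbounded. Rotations are now replaced by translations.

\begin{theorem}\label{t5}
Let $\bH=\bH_0+\bV$ with $\bV\in\Sch_1$, and let $1<p<\infty$. For every bounded Borel function $\bff$ with compact support,
$$
\int_\bbR\norm{\bff(\bH-t)-\bff(\bH_0-t)}_p^p\,dt\le C(p)\norm{\bV}_1\iint_{\bbR^2}\frac{\abs{\bff(x)-\bff(y)}^p}{(x-y)^2}\,dx\,dy .
$$
\end{theorem}

Now suppose only that $(\bH+i)^{-1}-(\bH_0+i)^{-1}\in\Sch_q$. Put $\kappa(x)=(x-i)/(x+i)$, and let $S$ be the scattering matrix of the pair $U_0=\kappa(\bH_0)$, $U=\kappa(\bH)$. By the invariance principle \cite{BK,Ya}, $S(\kappa(t))$ is the scattering matrix of $\bH_0,\bH$ at energy $t$, or its inverse, depending on conventions.

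\begin{theorem}\label{t6}
Let $0<\alpha<1/q$, and let $\chi\in C_0^\infty(-1,1)$ be real and equal to $1$ near $0$. Put $\bff(x)=\chi(x)\abs{\log x}^{-\alpha}$ for $x>0$, and $\bff(x)=0$ for $x\le0$. Then, for a.e.\ $t\in\bbR$,
$$
\lim_{n\to\infty}n^\alpha s_n\bigl(\bff(\bH-t)-\bff(\bH_0-t)\bigr)
=\tfrac12\pi^{-2\alpha}B(\tfrac1{2\alpha},\tfrac12)^\alpha\,\norm{S(\kappa(t))-I}_{1/\alpha}.
$$
\end{theorem}

\section{Discrete representation: estimates}

\subsection{Rational symbols}

Rational functions are always assumed to have no poles on $\bbT$. We use three classical theorems; see \cite[Chapters 1 and 4]{Peller}.
\begin{itemize}
\item (Kronecker) If $r$ is rational, then $\rank K_r=\deg r$. The ranges of $K_r$ and $K_r^*$ consist of rational functions of degree at most $\deg r$.
\item (Nehari) There is $\omega\in L^\infty$ with $\hat\omega(j)=\hat r(j)$ for $j\ge1$ and $\norm{\omega}_\infty=\norm{P_+rP_-}$.
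\item (AAK, applied to both blocks of $K_f$) If $K_f$ is compact, then for each $k\ge0$ there is a rational function $r_k$ such that
\begin{equation}\label{AAK}
\rank K_{r_k}\le k,\quad\norm{K_f-K_{r_k}}\le s_{k+1}(K_f),\quad\hat r_k(0)=\hat f(0).
\end{equation}
\end{itemize}
By \eqref{AAK}, writing $s_n=s_n(K_f)$ and $s_n=s_1$ for $n\le0$, we have
\begin{equation}\label{AAK2}
s_n(K_{r_k})\le2s_n\quad(n\le k),\qquad s_n(K_f-K_{r_k})\le\min\{s_{k+1},s_{n-k}\}.
\end{equation}
We also use the boundedness of the Riesz projection on $L^\gamma(\bbT;\Sch_\gamma)$ for $1<\gamma<\infty$; see \cite{Bo}.

Put $X=UU_0^*-I$, so that $\norm{X}\le2$ and $\norm{X}_q^q=\varkappa$. Let $r$ be rational, with Schmidt expansion $K_r=\sum_ns_n\ip{\cdot}{v_n}u_n$. For $Y\in\Sch_1$ define
\begin{equation}\label{Phi}
\Phi_\zeta(r,Y)=\sum_{j,k}(K_r)_{jk}(\zeta U)^jY(\zeta U_0)^{-k}=\sum_ns_n\,u_n(\zeta U)\,Y\,v_n(\zeta U_0)^* .
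\end{equation}
Since $U^jXU_0^{-k}=U^{j+1}U_0^{-k-1}-U^jU_0^{-k}$, the first sum telescopes for $Y=X$, and
\begin{equation}\label{DOI}
D_\zeta(r)=\Phi_\zeta(r,X).
\end{equation}

\begin{lemma}\label{basic}
For any two unitary operators $U_0,U$ and any $0<q\le1$,
$$
\tn{\Phi(r,Y)}_q^q\le\norm{K_r}_q^q\norm{Y}_q^q .
$$
\end{lemma}

\begin{proof}
By the spectral theorem and Fubini's theorem,
\begin{equation}\label{av}
\int\norm{u(\zeta U)b}^2\,dm(\zeta)=\norm{u}_{L^2}^2\norm{b}^2 ,
\end{equation}
and likewise for $U_0$. Insert the Schmidt expansion of $Y$ in \eqref{Phi} and use the $q$-triangle inequality. It remains to note that, for unit vectors $u,v,a,b$, the integral of $\norm{u(\zeta U)b}^q\norm{v(\zeta U_0)a}^q$ is at most $1$, by \eqref{av} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{high}
If $\rank K_r\le k$ and $1<\gamma<\infty$, then
$$
\tn{D(r)}_\gamma^\gamma\le C(\gamma)\,\varkappa\,k\,\norm{K_r}^\gamma .
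$$
\end{lemma}

\begin{proof}
By splitting $r$ and taking adjoints, we may assume that $\hat r(j)=0$ for $j\le0$, and that $r\ne0$. Take $\omega$ from Nehari's theorem. Let $u\in\Ran K_r^*$ be a unit vector with $\norm{K_ru}=\norm{K_r}$. Then
$$
\norm{K_r}=\norm{P_+(\omega u)}\le\norm{\omega u}\le\norm{K_r},
$$
so $\omega u=K_ru$. Hence $\omega$ is rational of degree at most $2k$, and $\norm{K_\omega}_1\le2k\norm{K_r}$.

We have $\norm{D_\zeta(\omega)}\le2\norm{K_r}$ for every $\zeta$. Lemma~\ref{basic} with $q=1$ therefore gives
$$
\tn{D(\omega)}_\gamma^\gamma\le(2\norm{K_r})^{\gamma-1}\,2k\norm{K_r}\,\norm{X}_1,\qquad\norm{X}_1\le2\varkappa .
$$
Finally, $D_\zeta(\omega)=\sum_{j\ne0}\hat\omega(j)\zeta^j(U^j-U_0^j)$, so $D(r)$ is the Riesz projection of $D(\omega)$.
\end{proof}

\subsection{General symbols}

\begin{lemma}\label{limit}
Let $f_k$ be bounded Borel functions. Suppose that $f_k\to f$ pointwise off a set $Z$ with $E(Z)=E_0(Z)=0$, and that $f_k(U)-f_k(U_0)\to D$ in norm. Then $f(U)=f(U_0)+D$.
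\end{lemma}

\begin{proof}
Let $\Delta_n=\{z\notin Z:\sup_k\abs{f_k(z)}\le n\}$. For $x\in\Ran E_0(\Delta_n)$ and $y\in\Ran E(\Delta_n)$, dominated convergence gives
$$
\ip{x}{f(U)^*y}=\ip{(f(U_0)+D)x}{y}.
$$
As $n$ varies, such vectors form cores for $f(U_0)$ and $f(U)^*$. Hence $f(U_0)+D\subset f(U)$. The opposite inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
With $r_k$ as in \eqref{AAK}, put $g_0=r_1-r_0$ and $g_i=r_{2^i}-r_{2^{i-1}}$ for $i\ge1$. Let $\sigma_i=\norm{K_{g_i}}$ for $i\ge0$, and $\sigma_i=0$ for $i<0$. Then $\rank K_{g_i}\le2^{i+1}$, and the sequence $\beta_i=2^{i/p}\sigma_i$ satisfies
\begin{equation}\label{beta}
\norm{\beta}_{\ell^p}\le C\norm{K_f}_p,\qquad\norm{\beta}_{\ell^\infty}\le C\norm{K_f}_{p,\infty}.
\end{equation}
Fix $\gamma>\max\{p,1\}$. Lemmas~\ref{basic} and \ref{high} give
\begin{equation}\label{gi}
\tn{D(g_i)}_q^q\le\varkappa\,2^{i+1}\sigma_i^q,\qquad\tn{D(g_i)}_\gamma\le C(\varkappa\,2^i)^{1/\gamma}\sigma_i .
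\end{equation}
In particular, $\sum_iD_\zeta(g_i)$ converges in $\Sch_\gamma$ for a.e.\ $\zeta$.

If $\hat g(0)=0$, then $\norm{g}_{L^2}^2=\norm{K_g\bar z}^2+\norm{K_g1}^2\le2\norm{K_g}^2$. So $\sum_i\norm{f-r_{2^i}}_{L^2}<\infty$, and $r_{2^i}\to f$ off a Lebesgue null set $Z$. By Fubini's theorem and separability, $E(\bar\zeta Z)=E_0(\bar\zeta Z)=0$ for a.e.\ $\zeta$. Lemma~\ref{limit} now shows that $D_\zeta(f)$ exists and equals $\sum_iD_\zeta(g_i)$ for a.e.\ $\zeta$.

If $K_f\in\Sch_q$, then $K_{r_k}\to K_f$ in $\Sch_q$ by \eqref{AAK2}. So \eqref{strong} for $p=q$, with constant $1$, follows from Lemma~\ref{basic} and Fatou's lemma.

Let $p>q$. For $l\in\bbZ$ put
$$
t_l'=\Bigl(\sum_{i\le l}2^{i-l}\sigma_i^q\Bigr)^{1/q},\qquad t_l''=\sum_{i>l}2^{(i-l)/\gamma}\sigma_i,\qquad t_l=t_l'+t_l''.
$$
Split the series $\sum_iD(g_i)$ at $i=l$. By \eqref{KF} and \eqref{gi},
$$
\cN(t_l;D(f))\le C\varkappa\,2^l .
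$$
Thus the decreasing rearrangement of the function $(\zeta,n)\mapsto s_n(D_\zeta(f))$ is at most $t_l$ at the point $C\varkappa2^l$. Consequently the left sides of \eqref{strong} and \eqref{weak} are bounded by $C\varkappa\sum_l2^lt_l^p$ and $C\varkappa\sup_l2^lt_l^p$, respectively. Now
$$
(2^{l/p}t_l')^q=\sum_{i\le l}2^{-(l-i)(1-q/p)}\beta_i^q,\qquad
2^{l/p}t_l''=\sum_{i>l}2^{-(i-l)(1/p-1/\gamma)}\beta_i .
$$
Convolution with a geometrically decaying sequence is bounded on $\ell^\tau$ for all $0<\tau\le\infty$. Together with \eqref{beta}, this proves both estimates.
\end{proof}

\section{Discrete representation: asymptotics}

\subsection{The scattering matrix}

Fix a spectral representation $F_0:\cH\to L^2(\bbT;\fh)$ of the a.c.\ part of $U_0$. Thus $F_0$ is isometric on the a.c.\ subspace, vanishes on the singular subspace, and satisfies $F_0U_0=zF_0$. The operator $F=F_0W_+^*$ has the same properties with respect to $U$. If $Y=\sum_i\ip{\cdot}{a_i}b_i$ with $\sum_i\norm{a_i}\norm{b_i}<\infty$, put
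$$
Y(\lambda)=\sum_i\ip{\cdot}{(F_0a_i)(\lambda)}(Fb_i)(\lambda).
$$
This defines a linear contraction from $\Sch_1$ to $L^1(\bbT;\Sch_1(\fh))$. The $q$-triangle inequality and H\"older's inequality give
\begin{equation}\label{fibre}
\int\norm{Y(\lambda)}_q^q\,dm(\lambda)\le\norm{Y}_q^q .
\end{equation}

\begin{lemma}\label{stat}
$S(\lambda)-I=X(\lambda)$ for a.e.\ $\lambda$.
\end{lemma}

\begin{proof}
Let $x,y$ be a.c.\ vectors for $U_0$ with $F_0x$ and $F_0y$ bounded. Since $U^{-n+1}U_0^{n-1}-U^{-n}U_0^n=U^{-n}XU_0^n$, we have
$$
\ip{(W_+^*W_--I)x}{y}=\ip{(W_--W_+)x}{W_+y}=\sum_{n\in\bbZ}\ip{XU_0^nx}{W_+U_0^ny}.
$$
A term $\ip{\cdot}{a}b$ in the Schmidt expansion of $X$ contributes
$$
\sum_n\int\lambda^n\ip{F_0x}{F_0a}\,dm\int\bar\lambda^n\ip{Fb}{F_0y}\,dm=\int\ip{F_0x}{F_0a}\ip{Fb}{F_0y}\,dm,
$$
by Parseval's identity. The series on the left converges absolutely, with the bound $C\norm{a}\norm{b}$. So we may sum over the expansion, and obtain $\int\ip{X(\lambda)F_0x}{F_0y}\,dm$. Since $x$ and $y$ were arbitrary, the lemma follows.
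\end{proof}

\subsection{Rational symbols of large degree}

For families $A_N$, $B_N$ depending on a parameter $N\to\infty$, write $A_N\approx B_N$ if, whenever $t>t'>0$,
$$
\cN(t;A_N)\le\cN(t';B_N)+o(N)\quad\text{and}\quad\cN(t;B_N)\le\cN(t';A_N)+o(N).
$$
Thus $A$ and $B$ are $p$-equivalent exactly when $N^{1/p}A\approx N^{1/p}B$. The following approximation principle is immediate from \eqref{KF}.

\begin{lemma}\label{approx}
Suppose that for every $\eta>0$ there are families $A_N'\approx B_N'$ such that
$$
\limsup_{N\to\infty}N^{-1}\bigl(\cN(\eta;A_N-A_N')+\cN(\eta;B_N-B_N')\bigr)\le\eta .
$$
Then $A_N\approx B_N$.
\end{lemma}

\begin{proposition}\label{main}
Let $g_N$ be rational functions with $\rank K_{g_N}\le CN$ and $\norm{K_{g_N}}\le C$. Then, for every $Y\in\Sch_1$,
$$
\Phi_\zeta(g_N,Y)\approx K_{g_N}\otimes Y(\zeta).
$$
\end{proposition}

\begin{proof}
Write $K=K_{g_N}$, and let $P$, $P'$ be the orthogonal projections onto $\Ran K$, $\Ran K^*$. If $\psi$ is a trigonometric polynomial, then $[\psi,K]=[[\psi,P_+],g_N]$. Therefore
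\begin{equation}\label{comm}
\rank\,[\psi,K]\le4\deg\psi .
\end{equation}

\emph{Step 1: finite rank.} By Lemma~\ref{basic} and \eqref{fibre}, both families depend linearly on $Y$ and have $\tn{\cdot}_1$-norm at most $CN\norm{Y}_1$. By Lemma~\ref{approx}, we may assume that $Y=\sum_{i\le d}\ip{\cdot}{a_i}b_i$. We may also assume that each $a_i$ is either a.c.\ or singular for $U_0$, and each $b_i$ is either a.c.\ or singular for $U$.

\emph{Step 2: singular vectors.} Consider a term $Y'=\ip{\cdot}{a}b$ in which $b$ is singular. Then $Y'(\lambda)=0$. We claim that $\cN(t;\Phi(g_N,Y'))=o(N)$ for every $t>0$.

Fix $\delta>0$. Trigonometric polynomials are dense in $L^2(m+\ip{E(\cdot)b}{b})$, and the two measures are mutually singular. So there is a trigonometric polynomial $\psi$ with
$$
\norm{\psi}_{L^2(m)}\le\delta,\qquad\norm{b-\psi(U)b}\le\delta .
$$
Replacing $b$ by $\psi(U)b$ changes $\Phi$ by at most $C\delta N$ in the norm $\tn{\cdot}_1$.

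For continuous $u$, put $T_\zeta u=u(\zeta U)b$ and $T_\zeta'u=u(\zeta U_0)a$. Let $\psi_\zeta(z)=\psi(\bar\zeta z)$. Then
$$
\Phi_\zeta(g_N,\ip{\cdot}{a}\psi(U)b)=T_\zeta\psi_\zeta K(T_\zeta'P')^* .
$$
The operator $(I-P)\psi_\zeta K=(I-P)[\psi_\zeta,K]$ has bounded rank by \eqref{comm}. So, up to an operator of bounded rank, the right side is the product
$$
(T_\zeta P)(\psi_\zeta K)(T_\zeta'P')^* .
$$
By \eqref{av}, the outer factors satisfy $\tn{\cdot}_2^2\le CN$. The middle factor satisfies $\tn{\cdot}_2^2=\norm{\psi}_{L^2}^2\norm{K}_2^2\le C\delta^2N$. By H\"older's inequality, the product satisfies $\tn{\cdot}_{2/3}^{2/3}\le C\delta^{2/3}N$. Hence
$$
\limsup_{N\to\infty}N^{-1}\cN(t;\Phi(g_N,Y'))\le C(t)(\delta+\delta^{2/3}),
$$
which proves the claim. Terms with singular $a$ are treated by passing to adjoints. By Lemma~\ref{approx}, all these terms may be dropped.

\emph{Step 3: absolutely continuous vectors.} Now all $a_i$ and $b_i$ are a.c. Replace $\Phi_\zeta$ by $F\Phi_\zeta F_0^*$, which has the same nonzero singular values. This reduces us to the case where both unitary operators are multiplication by $z$ in $L^2(\bbT;\fh)$, and
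$$
Y(z)=\sum_{i\le d}\ip{\cdot}{a_i(z)}b_i(z).
$$
Arguing as in Step~1, we may assume that $\dim\fh<\infty$ and that $a_i,b_i$ are trigonometric polynomials.

Let $A(z)$, $B(z)$ be the matrices with the columns $a_i(z)$, $b_i(z)$, and put $K_\zeta=K_{g_N(\zeta\,\cdot)}$. Then
$$
\Phi_\zeta=B\,(K_\zeta\otimes I)\,A^*,\qquad Y(z)=B(z)A(z)^* .
$$
The operators $\Phi_\zeta$ and $K\otimes Y(\zeta)$ are uniformly bounded and have rank $O(N)$. By \eqref{comm}, for each $k\ge1$ the operator $(\Phi_\zeta^*\Phi_\zeta)^k$ differs from
$$
(Y(z)^*Y(z))^k\bigl((K_\zeta^*K_\zeta)^k\otimes I\bigr)
$$
by an operator whose rank and norm are bounded uniformly in $N$ and $\zeta$. With the notation of \eqref{Phi}, it follows that
$$
\Tr(\Phi_\zeta^*\Phi_\zeta)^k=\sum_ns_n^{2k}\int\Tr(Y(z)^*Y(z))^k\,\abs{v_n(\zeta z)}^2\,dm(z)+O(1).
$$
Integration over $\zeta$ gives
$$
\int\Tr\abs{\Phi_\zeta}^{2k}\,dm(\zeta)=\int\Tr\abs{K\otimes Y(\zeta)}^{2k}\,dm(\zeta)+O(1).
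$$
By the Weierstrass theorem, for every continuous $\varphi$ with $\varphi(0)=0$,
$$
\int\Tr\varphi(\abs{\Phi_\zeta})\,dm(\zeta)=\int\Tr\varphi(\abs{K\otimes Y(\zeta)})\,dm(\zeta)+o(N).
$$
It remains to choose $\varphi$ between the indicator functions of $(t,\infty)$ and $(t',\infty)$.
\end{proof}

\subsection{The Weyl law and the converse theorem}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix $\gamma>\max\{p,1\}$ and $0<\delta<1$. Put $k=[\delta N]$ and $l=[N/\delta]$, and decompose
$$
N^{1/p}f=N^{1/p}r_k+g_N+N^{1/p}(f-r_l),\qquad g_N=N^{1/p}(r_l-r_k).
$$
For fixed $\delta$, the functions $g_N$ satisfy the hypotheses of Proposition~\ref{main}. By \eqref{DOI} and Lemma~\ref{stat},
$$
D_\zeta(g_N)\approx K_{g_N}\otimes(S(\zeta)-I).
$$
By \eqref{AAK2}, with $C$ independent of $\delta$ and for large $N$,
$$
\norm{N^{1/p}K_{r_k}}_q^q\le C\delta^{1-q/p}N,\qquad\norm{N^{1/p}K_{f-r_l}}_\gamma^\gamma\le C\delta^{\gamma/p-1}N .
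$$
By \eqref{strong}, the corresponding families $D(\cdot)$ obey the same bounds in $\tn{\cdot}_q$ and $\tn{\cdot}_\gamma$. So do the tensor products with $S-I$, because $\norm{S(\lambda)-I}\le2$ and $\tn{S-I}_q^q\le\varkappa$. Both powers of $\delta$ are positive. Hence \eqref{KF} and Lemma~\ref{approx} give the $p$-equivalence.

If $n^{1/p}s_n(K_f)\to c$, then $\eps^pn(\eps;K_f)\to c^p$, and this function of $\eps$ is bounded. Also,
\begin{equation}\label{tensor}
n(\eps;K_f\otimes Z)=\sum_{k:\,s_k(Z)>0}n(\eps/s_k(Z);K_f).
\end{equation}
By dominated convergence, $\eps^p\cN(\eps;K_f\otimes(S-I))\to c^p\tn{S-I}_p^p$. Letting $\theta\to1$ in the definition of $p$-equivalence, we get \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Put $c_j=\abs{j}^{-1}\norm{U^j-U_0^j}_2^2$ for $j\ne0$, so that $c_{-j}=c_j\le2\norm{X}_1$. Apply Proposition~\ref{main} to $g_N=z^N$. The operator $K_{g_N}$ has exactly $N$ nonzero singular values, all equal to $1$. Therefore
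$$
N^{-1}n(t;U^N-U_0^N)\to\cN(t;S-I)
$$
for all but countably many $t$. The left side is at most $\norm{X}_1/t$ and vanishes for $t\ge2$. Integrating against $2t\,dt$, we find that
$$
c_j\to c_\infty:=\tn{S-I}_2^2,\quad\abs{j}\to\infty .
$$

Suppose that (a) fails, so that $c_\infty=0$. Since $\norm{U^j-U_0^j}_1=O(j)$ and $\norm{U^j-U_0^j}\le2$, we then have $\norm{U^j-U_0^j}_p^p=o(j)$. Choose positive integers $j_n$ with $j_{n+1}\ge4j_n$ and $\norm{U^{j_n}-U_0^{j_n}}_p\le2^{-n}j_n^{1/p}$. The continuous function $f=\sum_{n\ge1}j_n^{-1/p}z^{j_n}$ satisfies $\norm{D_\zeta(f)}_p\le1$ for all $\zeta$. It is not in $B^{1/p}_{pp}$, because $j^{1/p}\hat f(j)\not\to0$. So (b) fails.

Now suppose that (a) holds, so that $c_\infty>0$. Write $B_p$ for $B^{1/p}_{pp}$ modulo constants. We use two standard facts \cite[Chapter 6]{BL}: the spaces $B_p$, $1<p<\infty$, form a complex interpolation scale, and $B_p$ is dual to $B_{p'}$ under the pairing $\sum_j\abs{j}\hat f(j)\overline{\hat g(j)}$.

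Let $f\in L^2$ and $\tn{D(f)}_p<\infty$. By \eqref{av}, every fixed vector lies in the domain of $f(\zeta U)$ and $f(\zeta U_0)$ for a.e.\ $\zeta$. Testing on fixed vectors, we see that the Fourier coefficients of $D(f)$ are $\hat f(j)(U^j-U_0^j)$. For a trigonometric polynomial $g$, H\"older's inequality, \eqref{strong} and Peller's theorem give
$$
\Bigl|\sum_j\abs{j}c_j\hat f(j)\overline{\hat g(j)}\Bigr|=\Bigl|\int\Tr\bigl(D_\zeta(f)D_\zeta(g)^*\bigr)dm\Bigr|\le C\tn{D(f)}_p\norm{g}_{B_{p'}} .
$$
Thus the Fourier multiplier $M$ with symbol $c_j$ satisfies
\begin{equation}\label{mult}
\norm{Mf}_{B_p}\le C\tn{D(f)}_p .
\end{equation}
This holds for every exponent in $(1,\infty)$. By \eqref{strong}, $M$ is therefore bounded on every $B_\gamma$, $1<\gamma<\infty$.

Let $\Pi_N$ be the Fej\'er means, and put $R_N=(M-c_\infty)(I-\Pi_N)$. These multipliers are bounded on each $B_\gamma$ uniformly in $N$, and their norms on $B_2$ tend to zero. By interpolation, their norms on $B_p$ tend to zero. So for large $N$ the multiplier $c_\infty+R_N$ is invertible on $B_p$. By \eqref{mult},
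$$
(c_\infty+R_N)f=Mf-(M-c_\infty)\Pi_Nf\in B_p .
$$
Applying the inverse and comparing Fourier coefficients, we get $f\in B_p$.
\end{proof}

\section{Logarithmic singularities}

\subsection{An auxiliary space}

Put $\Lambda u=z\frac{d}{dz}((1-z)u)$, that is,
$$
\widehat{\Lambda u}(j)=j(\hat u(j)-\hat u(j-1)).
$$
Let $\cW$ be the Hilbert space of functions $u\in L^2(\bbT)$ with
$$
\norm{u}_\cW^2=\norm{u}_{L^2}^2+\norm{\Lambda u}_{L^2}^2<\infty,
$$
and let $J:\cW\to L^2(\bbT)$ be the inclusion. Elements of $\cW$ are continuous off $z=1$.

\begin{lemma}\label{trace}
If $\rho$ is a positive measure with $\rho\{\abs{z-1}\le\delta\}\le\beta\delta$ for all $\delta>0$, then
$$
\int\abs{u}^2d\rho\le C\beta\norm{u}_\cW^2 .
$$
If $\rho$ is a complex measure with $\abs{\rho}\{\abs{z-1}\le\delta\}=o(\delta)$ as $\delta\to0$, then the form $\int u\bar v\,d\rho$ is compact on $\cW$.
\end{lemma}

\begin{proof}
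Write $z=e^{i\theta}$, $\abs{\theta}\le\pi$. Then $\int(\abs{u}^2+\abs{\theta\,\partial_\theta u}^2)\,d\theta\le C\norm{u}_\cW^2$. On each arc $\Delta=\{2^{-n-1}\pi\le\pm\theta\le2^{-n}\pi\}$, the Sobolev inequality gives
$$
\sup_\Delta\abs{u}^2\le C2^n\int_\Delta(\abs{u}^2+\abs{\theta\,\partial_\theta u}^2)\,d\theta .
$$
Multiply by $\rho(\Delta)\le C\beta2^{-n}$ and sum over the arcs. This proves the first assertion.

For the second, the part of the form coming from $\abs{z-1}\le\delta$ has norm $o(1)$ as $\delta\to0$, by the first assertion. The remaining part is compact by the Arzel\`a--Ascoli theorem.
\end{proof}

For a trigonometric polynomial $g$, define an operator on $\cW$ by
$$
L_g=\sum_{j,k}(K_g)_{jk}\ip{\cdot}{z^k}_\cW\,z^j .
$$
Then $JL_gJ^*=K_g$. The next lemma strengthens the estimate of \cite{PY1}, at the price of more differences.

\begin{lemma}\label{lift}
Let $f$ satisfy the hypothesis of Theorem~\ref{t4}. There are trigonometric polynomials $g_l$ such that $g_l\to f$ locally uniformly on $\bbT\setminus\{1\}$ and $L_{g_l}$ converges in norm to an operator $L\in\Sch_{p,\infty}$. Moreover, $JLJ^*=K_f$.
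\end{lemma}

\begin{proof}
Take a smooth function $w$ supported in $[1/2,2]$ with $\sum_{n\ge0}w(x/2^n)=1$ for $x\ge1$. Define $f_n$ by $\hat f_n(j)=w(\abs{j}/2^n)\hat f(j)$, and put $g_l=\hat f(0)+f_0+\dots+f_l$. By \eqref{diff} with $k=0,1$, the Fourier coefficients of $(1-z)f_n$ have $\ell^1$-norm $O(2^{-n})$. This gives the convergence of $g_l$.

The isometry $u\mapsto(u,\Lambda u)$ transforms $L_g$ into the $2\times2$ block operator with the entries $\Lambda^aK_g(\Lambda^*)^b$, $a,b\in\{0,1\}$. Up to signs, renumbering, and zero rows and columns, each entry is the orthogonal sum of the two matrices
$$
\{(j+1)^a(k+1)^bh_\pm^{(a+b)}(j+k)\}_{j,k\ge0},
$$
where $h_\pm$ now correspond to $g$. (The edge of the quadrant produces no extra terms, because $\widehat{\Lambda u}(0)=0$.)

Fix $a$, $b$ and the sign, and let $A_n$ be this matrix for $g=f_n$. Put $\ell=[\alpha]+2$. The entries of $A_n$ vanish unless $j+k+1$ is comparable to $2^n$. By \eqref{diff} and the Leibniz rule, their differences in $j$ of order $i\le\ell$ are bounded by
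$$
C2^{-n(1+i)}(n+1)^{-\alpha}.
$$
The case $i=0$ and Hilbert's inequality show that $\sum_nA_n$ converges in norm, and that
\begin{equation}\label{tail}
\Bigl\|\sum_{n>l}A_n\Bigr\|\le Cl^{-\alpha},\quad l\ge1.
\end{equation}

Next, divide the range of $j$ into $\nu$ intervals of length at most $C2^n/\nu$, where $\nu\le2^n$. On each interval, replace every column of $A_n$ by its discrete Taylor polynomial of degree $\ell-1$. The resulting matrix has rank at most $\ell\nu$, and the error in each entry is at most $C\nu^{-\ell}2^{-n}(n+1)^{-\alpha}$. Since $A_n$ has size at most $C2^n$, we conclude that
$$
s_\nu(A_n)\le C\nu^{-\ell}(n+1)^{-\alpha},\quad\nu\ge1 .
$$
Choose $\tau$ with $1/\ell<\tau<\min\{1,1/\alpha\}$. Then $\norm{A_n}_\tau\le C(n+1)^{-\alpha}$, and so
$$
\Bigl\|\sum_{n\le l}A_n\Bigr\|_\tau^\tau\le Cl^{1-\alpha\tau},\qquad s_l\Bigl(\sum_{n\le l}A_n\Bigr)\le Cl^{-\alpha}.
$$
Together with \eqref{tail}, this gives $\sum_nA_n\in\Sch_{p,\infty}$. Hence $L_{g_l}\to L\in\Sch_{p,\infty}$ in norm. The identity $JLJ^*=K_f$ follows by passing to the limit in matrix entries.
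\end{proof}

\subsection{Asymptotics at a fixed point}

\begin{proof}[Proof of Theorem~\ref{t4}]
\emph{Step 1: the set $\Omega$.} Let $X=\sum_i\xi_i\ip{\cdot}{a_i}b_i$ be the Schmidt expansion, and let $X_d$ be the sum of its first $d$ terms. Put
$$
\rho_d=\sum_{i>d}\xi_i^q\bigl(\ip{E(\cdot)b_i}{b_i}+\ip{E_0(\cdot)a_i}{a_i}\bigr),\qquad
\beta_d(\lambda)=\sup_{\delta>0}\delta^{-1}\rho_d\{\abs{z-\lambda}\le\delta\}.
$$
Let $\Omega$ be the set of points $\lambda$ with the following properties.
\begin{enumerate}
\item[(1)] $\lambda$ is not an eigenvalue of $U$ or $U_0$.
\item[(2)] $\beta_0(\lambda)<\infty$, and $\beta_d(\lambda)\to0$ as $d\to\infty$.
\item[(3)] $\norm{S(\lambda)-I-X_d(\lambda)}_q\to0$ as $d\to\infty$.
\item[(4)] For all $i,j$, the measure
$$
\ip{E(\cdot)b_i}{b_j}-\ip{(Fb_i)(\lambda)}{(Fb_j)(\lambda)}\,m
$$
has variation $o(\delta)$ on $\{\abs{z-\lambda}\le\delta\}$, and the same holds with $E_0,a_i,a_j,F_0$.
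\end{enumerate}
Each property holds a.e. Indeed, (1) excludes a countable set. Property (2) follows from the weak type maximal inequality, since $\rho_d$ decreases and $\rho_d(\bbT)\to0$. Property (3) follows from Lemma~\ref{stat} and the proof of \eqref{fibre}. Property (4) is Lebesgue's differentiation theorem for measures.

From now on, fix $\lambda\in\Omega$ and write $\beta_d=\beta_d(\lambda)$.

\emph{Step 2: the estimate.} Define $T,T_0:\cW\otimes\ell^2\to\cH$ by
$$
T(u\otimes e_i)=\xi_i^{1/2}u(\bar\lambda U)b_i,\qquad T_0(u\otimes e_i)=\xi_i^{1/2}u(\bar\lambda U_0)a_i .
$$
Let $Q_d$ be the projection in $\ell^2$ onto the span of the $e_i$ with $i>d$. Apply the Cauchy--Schwarz inequality pointwise in a spectral representation of $U$. Using $\xi_i\le2\xi_i^q$ and Lemma~\ref{trace}, we obtain
$$
\Bigl\|\sum_{i>d}\xi_i^{1/2}u_i(\bar\lambda U)b_i\Bigr\|^2\le2\sum_{i>d}\int\abs{u_i(\bar\lambda z)}^2d\rho_d(z)\le C\beta_d\sum_{i>d}\norm{u_i}_\cW^2 .
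$$
The same holds for $T_0$. For a bounded operator $R$ on $\cW$, put $\Psi_d(R)=T(R\otimes Q_d)T_0^*$. Then
\begin{equation}\label{Psi}
\norm{\Psi_d(R)}\le C\beta_d\norm{R},\qquad\norm{\Psi_d(R)}_q\le C\beta_d\norm{R}_q .
\end{equation}
The first bound has just been proved. For the second, it suffices to take $R=\ip{\cdot}{v}_\cW u$ with unit vectors $u,v$. Put $x_i=\norm{u(\bar\lambda U)b_i}$ and $y_i=\norm{v(\bar\lambda U_0)a_i}$. By H\"older's inequality and Lemma~\ref{trace},
$$
\norm{\Psi_d(R)}_q^q\le\sum_{i>d}\xi_i^qx_i^qy_i^q\le\varkappa^{1-q}\Bigl(\sum_{i>d}\xi_i^q(x_i^2+y_i^2)\Bigr)^q\le C\beta_d^q .
$$

Let $L$ be the operator from Lemma~\ref{lift}. Write $L=L'+L''$, where $L'$ consists of the first $l$ terms of its Schmidt expansion. Since $q<p$, the bounds \eqref{Psi} give
\begin{equation}\label{Psiw}
s_l(\Psi_d(L))\le l^{-1/q}\norm{\Psi_d(L')}_q+\norm{\Psi_d(L'')}\le C\beta_d\,l^{-1/p}.
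\end{equation}
For a trigonometric polynomial $g$, we have $\Psi_0(L_g)=\Phi_{\bar\lambda}(g,X)=D_{\bar\lambda}(g)$. By property (1) and Lemmas~\ref{limit} and \ref{lift}, the operator $D_{\bar\lambda}(f)$ exists and equals $\Psi_0(L)$. By \eqref{Psiw}, it belongs to $\Sch_{p,\infty}$.

\emph{Step 3: the asymptotics.} As $d\to\infty$, both
$$
\norm{\Psi_d(L)}_{p,\infty}\quad\text{and}\quad\norm{K_f\otimes(S(\lambda)-I-X_d(\lambda))}_{p,\infty}
$$
tend to zero. This follows from \eqref{Psiw}, \eqref{tensor} and properties (2) and (3). By Lemma~\ref{approx}, it suffices to show that $\Psi_0(L)-\Psi_d(L)$ is $p$-equivalent to $K_f\otimes X_d(\lambda)$ for each $d$.

Restrict $T$ and $T_0$ to $\cW\otimes\mathbb C^d$. Define $G,G_0:\cW\otimes\mathbb C^d\to L^2(\bbT)\otimes\fh$ by
$$
G(u\otimes e_i)=\xi_i^{1/2}Ju\otimes(Fb_i)(\lambda),\qquad G_0(u\otimes e_i)=\xi_i^{1/2}Ju\otimes(F_0a_i)(\lambda).
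$$
The two operators to be compared are $T(L\otimes I)T_0^*$ and $G(L\otimes I)G_0^*$. By the polar decomposition, they have the same nonzero singular values as
\begin{equation}\label{two}
\abs{T}(L\otimes I)\abs{T_0}\quad\text{and}\quad\abs{G}(L\otimes I)\abs{G_0},
\end{equation}
respectively. By property (4) and Lemma~\ref{trace}, the operators $T^*T-G^*G$ and $T_0^*T_0-G_0^*G_0$ are compact. Hence so are $\abs{T}-\abs{G}$ and $\abs{T_0}-\abs{G_0}$. The product of a compact operator and an operator in $\Sch_{p,\infty}$ has singular values $o(n^{-1/p})$. So the difference of the operators \eqref{two} has singular values $o(n^{-1/p})$, and they are $p$-equivalent by \eqref{KF}.

The limit formula follows from \eqref{tensor}, as in the proof of Theorem~\ref{t2}.
\end{proof}

\section{Continuous representation}

\begin{proof}[Proof of Theorem~\ref{t5}]
We may assume that the double integral is finite. Let $\delta>0$ be so small that $\bff$ is supported in $\abs{x}\le\pi/(2\delta)$. Put $U=e^{i\delta\bH}$ and $U_0=e^{i\delta\bH_0}$. Duhamel's formula gives $\norm{U-U_0}_1\le\delta\norm{\bV}_1$.

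Define $f$ on $\bbT$ by $f(e^{i\delta x})=\bff(x)$ for $\abs{x}\le\pi/\delta$, and put $\bff_\delta(x)=f(e^{i\delta x})$ for all $x\in\bbR$. Peller's theorem and the description of Besov classes by differences give
$$
\norm{K_f}_p^p\le C\iint\frac{\abs{f(z)-f(w)}^p}{\abs{z-w}^2}\,dm(z)\,dm(w)\le C\iint_{\bbR^2}\frac{\abs{\bff(x)-\bff(y)}^p}{(x-y)^2}\,dx\,dy,
$$
with $C$ independent of $\delta$. In the last step we used that $\abs{e^{i\delta x}-e^{i\delta y}}\ge C^{-1}\delta\abs{x-y}$ when $\abs{x-y}\le3\pi/(2\delta)$.

Apply \eqref{strong} with $q=1$ and $\zeta=e^{-i\delta t}$. Since $dm(\zeta)=\delta\,dt/2\pi$, we get
$$
\int_{-\pi/\delta}^{\pi/\delta}\norm{\bff_\delta(\bH-t)-\bff_\delta(\bH_0-t)}_p^p\,dt\le C\norm{\bV}_1\norm{K_f}_p^p .
$$
As $\delta\to0$, the functions $\bff_\delta$ converge to $\bff$ pointwise and boundedly, so the operators in the integrand converge strongly. The lower semicontinuity of $\norm{\cdot}_p$ and Fatou's lemma complete the proof.
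\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6}]
The Cayley transforms satisfy $U-U_0\in\Sch_q$. For a.e.\ $t$, the point $\lambda=\kappa(t)$ belongs to $\Omega$. For such $t$, put $f(z)=\bff(\kappa^{-1}(\lambda z)-t)$, extended by zero where $\lambda z=1$. Then
$$
\bff(\bH-t)-\bff(\bH_0-t)=D_{\bar\lambda}(f).
$$
The function $f$ is real and smooth off $z=1$. Near $\theta=0$ it has the form
$$
f(e^{i\theta})=1_{\theta>0}\,(-\log\theta+u(\theta))^{-\alpha},\quad u\in C^\infty .
$$
By \cite[Theorem 3.2]{PY4}, the Fourier coefficients of such a function satisfy
$$
\hat f(-j)=-(2\pi i)^{-1}j^{-1}(\log j)^{-\alpha}+e(j),\quad j\ge2,
$$
where $e^{(k)}(j)=O(j^{-1-k}(\log j)^{-\alpha-1})$ for all $k\ge0$. Since $h_+=\overline{h_-}$, Theorem~\ref{t4} applies to $f$. Its set $\Omega$ does not depend on $f$, so the dependence of $f$ on $t$ is harmless.

By \eqref{PY}, $n^\alpha s_n(\Gamma(h_\pm))\to v(\alpha)/2\pi$. Therefore
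$$
n^\alpha s_n(K_f)\to\frac{2^\alpha v(\alpha)}{2\pi}=\tfrac12\pi^{-2\alpha}B(\tfrac1{2\alpha},\tfrac12)^\alpha ,
$$
and Theorem~\ref{t4} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A.~B.~Aleksandrov, V.~V.~Peller, \emph{Functions of operators under perturbations of class $\Sch_p$}, J. Funct. Anal. \textbf{258} (2010), 3675--3724.

\bibitem{BL} J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.

\bibitem{BK} M.~Sh.~Birman, M.~G.~Krein, \emph{On the theory of wave operators and scattering operators}, Soviet Math. Dokl. \textbf{3} (1962), 740--744.

\bibitem{BS} M.~Sh.~Birman, M.~Z.~Solomyak, \emph{Spectral theory of selfadjoint operators in Hilbert space}, Reidel, 1987.

\bibitem{Bo} J.~Bourgain, \emph{Vector-valued singular integrals and the $H^1$--BMO duality}, in: Probability theory and harmonic analysis, Dekker, 1986, 1--19.

\bibitem{FP} R.~L.~Frank, A.~Pushnitski, \emph{Kato smoothness and functions of perturbed self-adjoint operators}, Adv. Math. \textbf{351} (2019), 343--387.

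\bibitem{Pe85} V.~V.~Peller, \emph{Hankel operators in the perturbation theory of unitary and self-adjoint operators}, Funct. Anal. Appl. \textbf{19} (1985), 111--123.

\bibitem{Peller} V.~V.~Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{Pu} A.~Pushnitski, \emph{Scattering matrix and functions of self-adjoint operators}, J. Spectr. Theory \textbf{1} (2011), 221--236.

\bibitem{PY1} A.~Pushnitski, D.~Yafaev, \emph{Sharp estimates for singular values of Hankel operators}, Integral Equations Operator Theory \textbf{83} (2015), 393--411.

\bibitem{PY2} A.~Pushnitski, D.~Yafaev, \emph{Asymptotic behavior of eigenvalues of Hankel operators}, Int. Math. Res. Not. (2015), no.~22, 11861--11886.

\bibitem{PY3} A.~Pushnitski, D.~Yafaev, \emph{Localization principle for compact Hankel operators}, J. Funct. Anal. \textbf{270} (2016), 3591--3621.

\bibitem{PY4} A.~Pushnitski, D.~Yafaev, \emph{Best rational approximation of functions with logarithmic singularities}, Constr. Approx. \textbf{46} (2017), 243--269; arXiv:1601.00882.

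\bibitem{PY5} A.~Pushnitski, D.~Yafaev, \emph{Spectral theory of piecewise continuous functions of self-adjoint operators}, Proc. London Math. Soc. \textbf{108} (2014), 1079--1115.

\bibitem{Ya} D.~R.~Yafaev, \emph{Mathematical scattering theory: general theory}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
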